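\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{axiom}{Axiom}

\newcommand{\eps}{\epsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\II}{\mathcal{I}}

\title{A short construction of matroids with many joints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guth and Suk that $L$ lines in a simple matroid can have $L^{2-\eps}$ joints. We also shorten the proof of their $o(L^2)$ upper bound.
\end{abstract}

\maketitle

A joint of a family of lines in $\RR^3$ is a point where three of the lines meet without lying in a common plane. Chazelle et al.\ \cite{CEG} asked how many joints $L$ lines can have. Guth and Katz \cite{GK} used the polynomial method to prove the sharp bound $O(L^{3/2})$, and shorter versions of the argument were found in \cite{KSS} and \cite{Q}.

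The question makes sense in any simple matroid, and there the answer is very different. The main theorem of Guth and Suk \cite{GS} is that $L$ lines in a simple matroid can have $L^{2-\eps}$ joints. So the most basic incidence properties of points, lines, and planes cannot imply the joints theorem. Guth and Suk also showed that the number of joints is always $o(L^2)$.

Their construction has two steps. They find a configuration of points and lines with many triple points and no triangles, and they turn it into a matroid. The simplest proof we know is the one in \cite{GS}, which already includes a simplification of the second step by Francisco Santos. We keep this plan and this matroid, and we simplify both steps.

The main change is in the exchange axiom. Santos's argument splits into cases according to the size of the set being enlarged, the number of its pairs that lie on lines, and whether it lies in two intersecting lines. We observe that all the obstructions to enlarging an independent set merge into a single one. After that, one inequality proves the axiom for sets of every size. Merging tight constraints is a familiar device in the theory of submodular functions (see \cite{Ed}). Here it takes only a few lines.

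The other change is that we never draw the configuration in the plane. The proof in \cite{GS} encodes the lattice points of a sphere as a set of integers with no 3-term progression, uses this set to select points from a planar grid, estimates how many are selected, and removes the lines with too few points. We put the sphere directly into a finite group, where all the lines have the same size, and these four steps disappear. The ingredients are classical. The sphere is Behrend's \cite{Be}, and our points are the triples $(g,g+s,g+2s)$ of Ruzsa and Szemer\'edi \cite{RS}. Gowers and Janzer \cite[Section 2]{GJ} point out that these triples can be formed without encoding vectors as integers.

\section{Definitions and results}

We start with the few definitions needed to state the theorems. A matroid consists of a finite set $E$ of points and a family $\II$ of subsets of $E$, called independent sets, with the following properties.

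\begin{axiom} $\emptyset\in\II$. \end{axiom}

\begin{axiom} If $X\in\II$ and $X'\subset X$, then $X'\in\II$. \end{axiom}

\begin{axiom} If $X,Y\in\II$ and $|X|<|Y|$, then $X\cup\{y\}\in\II$ for some $y\in Y\setminus X$. \end{axiom}

The matroid is \emph{simple} if $\II$ contains all sets of at most two points. The \emph{rank} of a set is the size of its largest independent subset. A \emph{flat} is a set whose rank goes up whenever a new point is added. Flats of rank 2 are \emph{lines}, and flats of rank 3 are \emph{planes}. A \emph{joint} of a family $\LL$ of lines is a point on three distinct lines of $\LL$ whose union is not contained in a plane.

Both of the following results are due to Guth and Suk. The second is the main one.

\begin{theorem}\label{upper}
Fix $\eps>0$. If $L$ is large enough in terms of $\eps$, then $L$ lines in a simple matroid have at most $\eps L^2$ joints.
\end{theorem}

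\begin{theorem}\label{main}
Fix $\eps>0$. For every sufficiently large $L$, some simple matroid of rank $4$ contains $L$ lines with at least $L^{2-\eps}$ joints.
\end{theorem}

Section \ref{uppersec} treats Theorem \ref{upper}. Section \ref{mainsec} contains the whole proof of Theorem \ref{main}. It relies on nothing but the definitions above, and it can be read first. Section \ref{opensec} discusses joints in higher dimensions.

In Sections \ref{uppersec} and \ref{opensec} we use two textbook facts \cite[Chapter 1]{O}. The rank function $r$ satisfies $r(X\cup Y)+r(X\cap Y)\le r(X)+r(Y)$. Also, every set lies in a smallest flat, its \emph{closure}, which has the same rank. In a simple matroid, a line is therefore the closure of any two of its points. So a line meets a flat not containing it in at most one point, and in particular two lines share at most one point. The union of two distinct intersecting lines has rank 3, so it lies in exactly one plane.

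\section{The $o(L^2)$ bound}\label{uppersec}

As in \cite{GS}, we deduce Theorem \ref{upper} from the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}; see \cite{CF} for a proof.

\begin{lemma}\label{removal}
For each $\eps>0$ there is a $\delta>0$ such that every $n$-vertex graph with at least $\eps n^2$ edge-disjoint triangles has at least $\delta n^3$ triangles.
\end{lemma}

The argument in \cite{GS} first discards planes with many lines and points on many lines. We can skip both steps by counting triangles one plane at a time. We use the standard fact that a graph with $e$ edges has at most $e^{3/2}$ triangles. (If $\lambda_i$ are its eigenvalues, then the number of triangles is $\frac16\sum\lambda_i^3$, while $\sum\lambda_i^2=2e$.)

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\LL$ be a family of $L$ lines with $J$ joints. For each joint $x$, choose a triple $T_x$ of non-coplanar lines of $\LL$ through $x$. Form a graph on $\LL$ by placing a triangle on each $T_x$. Two lines meet at most once, so these triangles are edge-disjoint, and $3J\le L^2/2$.

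For a plane $\pi$, let $e_\pi$ count the edges whose two lines both lie in $\pi$. Then $\sum_\pi e_\pi=3J$. If such an edge comes from $T_x$, then the third line of $T_x$ meets $\pi$ only at $x$. This third line determines $x$, and so it determines the edge. Hence $e_\pi\le L$.

Now consider any triangle of the graph. If its lines share a point $x$, then it is $T_x$. Otherwise they meet in three different points, so they lie in one plane. The number of triangles is therefore at most
$$ J+\sum_\pi e_\pi^{3/2}\le J+3JL^{1/2}\le L^{5/2}. $$
If $J\ge\eps L^2$, then Lemma \ref{removal} gives $\delta L^3\le L^{5/2}$, which fails for large $L$.
\end{proof}

\section{Building matroids with many joints}\label{mainsec}

A \emph{configuration} is a finite set $E$ with a family $\LL$ of subsets, which we again call lines, such that each line has at least two points and two distinct lines share at most one point. It is \emph{triangle free} if any three pairwise intersecting lines have a common point. We will prove two propositions.

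\begin{prop}\label{matroid}
If $(E,\LL)$ is a triangle free configuration, then $E$ carries a simple matroid of rank at most $4$ in which every member of $\LL$ is a line, and every point on three members of $\LL$ is a joint of $\LL$.
\end{prop}

\begin{prop}\label{config}
For all integers $d\ge3$ and $q\ge 2d$, there is a triangle free configuration with $3(2q)^d$ lines and at least $q^{2d-2}/d$ points, each of which lies on three lines.
\end{prop}

To deduce Theorem \ref{main}, fix $d\ge3$ with $2/d<\eps$, and take the largest $q$ with $3(2q)^d\le L$. For large $L$, Proposition \ref{config} gives at least $c_dL^{2-2/d}\ge L^{2-\eps}$ triple points, where $c_d>0$ depends only on $d$. Bring the number of lines up to exactly $L$ by adding disjoint two-point lines on new points. Proposition \ref{matroid} now turns every triple point into a joint. A matroid with a joint has rank at least 4, so the rank is exactly 4.

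\subsection{From a configuration to a matroid}

Here we prove Proposition \ref{matroid}. Following \cite{GS}, we call the union of two distinct intersecting lines an \emph{angle}. The two lines are its \emph{sides}. The absence of triangles is used only through the following remark.
\begin{equation}\label{side}
\text{A line that contains two points of an angle is one of its sides.}
\end{equation}
Indeed, any other line meets each side at most once. It would have to meet the two sides in different points, and we would have three pairwise intersecting lines with no common point.

Declare a set to be independent if it has
\begin{center}
at most 2 points on each line, at most 3 in each angle, and at most 4 in all.
\end{center}
Axioms 1 and 2 are clear, and sets of at most two points are independent.

For Axiom 3, let $X$ and $Y$ be independent with $|X|<|Y|$, so that $|X|\le3$. Call a line \emph{full} if it contains two points of $X$, and call an angle \emph{full} if it contains three. Let $B$ be the union of all the full lines and full angles. Then $X$ stays independent when we add any point outside $B$.

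\begin{lemma}\label{merge}
The set $B$ is empty, or a full line, or a full angle.
\end{lemma}

\begin{proof}
Two distinct full lines share a point of $X$, so they form a full angle. Thus if there is no full angle, there is at most one full line, and we are done.

Suppose that $A$ is a full angle, so $X\subset A$. By \eqref{side}, $A$ contains every full line. Any full angle has a full side $l$, and then $l\subset A$. Its other side passes through a point of $l$ and through the point of $X\setminus l$. Both points are in $A$, so this side also lies in $A$ by \eqref{side}. Hence $B=A$.
\end{proof}

Since $Y$ is independent, the lemma gives $|Y\cap B|\le|X\cap B|$. Therefore
$$|Y\setminus B|>|X\setminus B|,$$
and $Y$ has a point outside both $B$ and $X$. This proves Axiom 3, so we have a simple matroid of rank at most 4.

We finish by checking the lines and the joints, as in \cite{GS}. Each $l\in\LL$ has rank 2. Two points of $l$ lie on no other member of $\LL$, so together with any point outside $l$ they form an independent set. Thus $l$ is a line of the matroid.

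Finally, let $l_1,l_2,l_3\in\LL$ be distinct lines through $x$, and pick $a_i\in l_i\setminus\{x\}$. For $i\ne j$, neither side of the angle $l_i\cup l_j$ contains both $a_i$ and $a_j$, so by \eqref{side} no member of $\LL$ does. Each member of $\LL$ then contains at most one of $a_1,a_2,a_3$, and each angle contains at most two. So $\{x,a_1,a_2,a_3\}$ is independent, the union $l_1\cup l_2\cup l_3$ has rank 4, and $x$ is a joint. \qed

\subsection{From a sphere to a configuration}

Here we prove Proposition \ref{config}. The squared Euclidean length takes at most $dq^2$ values on $\{0,\dots,q-1\}^d$. So this cube contains a set $S$ of vectors of equal length with $|S|\ge q^{d-2}/d\ge2$. View $S$ as a subset of the group $G=(\ZZ/2q\ZZ)^d$. We claim that
\begin{equation}\label{sphere}
\text{if $s,t,u\in S$ and $s+t=2u$ in $G$, then $s=t=u$.}
\end{equation}
Indeed, as integer vectors, both sides have all their coordinates in $[0,2q)$. So the equation holds in $\ZZ^d$, and $\|s-t\|^2=2\|s\|^2+2\|t\|^2-\|2u\|^2=0$.

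Our set of points is
$$E=\{(g,\ g+s,\ g+2s):\ g\in G,\ s\in S\},$$
which has size $|G||S|\ge q^{2d-2}/d$. For $i\in\{1,2,3\}$ and $a\in G$, the line $l_i(a)$ consists of the points whose $i$th entry is $a$. Each line has one point for each $s\in S$.

Distinct lines with the same index $i$ are disjoint. Any two entries of a point determine $s$ or $2s$, and $2s$ determines $s$ by \eqref{sphere}. So two entries determine the point, and lines with different indices share at most one point. We therefore have a configuration with $3|G|=3(2q)^d$ lines, and every point lies on three of them.

Three distinct lines that intersect pairwise must have the form $l_1(a)$, $l_2(b)$, $l_3(c)$, where
$$b-a=s,\qquad c-b=t,\qquad c-a=2u$$
for some $s,t,u\in S$. Then $s+t=2u$, so $s=t$ by \eqref{sphere}. Hence $(a,b,c)=(a,a+s,a+2s)$ is a point of $E$ on all three lines, and the configuration is triangle free. \qed

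\medskip

The proof of Theorem \ref{main} is now complete.

\section{Higher dimensions and an open problem}\label{opensec}

An \emph{$n$-dimensional joint} of $\LL$ is a point on $n$ lines of $\LL$ whose union has rank at least $n+1$. Guth and Suk asked whether $L$ lines in a simple matroid can have $L^{2-\eps}$ such joints when $n\ge4$. The counting in Section \ref{uppersec} can be adapted to show that they cannot. This is not needed for either theorem above.

\begin{prop}
For $n\ge4$, any $L$ lines in a simple matroid have at most $4L^{5/3}$ joints of dimension $n$.
\end{prop}

\begin{proof}
Each additional line through a point raises the rank by at most one, so it is enough to treat $n=4$. Suppose there are $J$ such joints, and put $D=J/(2L)$. We may assume $D\ge2$. For each joint, choose four lines through it whose union has rank 5, and say that the joint \emph{uses} them. While some line is used by fewer than $D$ remaining joints, discard that line and those joints. At least $J/2$ joints remain, and each remaining line is used by at least $D$ of them.

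A flat $F$ of rank at most 4 contains at most $L$ joints, since each joint in $F$ uses a line that meets $F$ in that point alone. It follows that $F$ contains at most $4L/D$ remaining lines.

Count the triples $(l,m,l')$ of distinct remaining lines such that $l$ and $l'$ meet $m$ in different points. We get such a triple by choosing a remaining joint, a line $m$ that it uses, a second remaining joint that uses $m$, and one more line used by each joint. This gives at least $(J/2)(D-1)\ge JD/4$ triples. On the other hand, $m$ lies in the closure of $l\cup l'$, which has rank at most 4. So there are at most $L^2\cdot4L/D$ triples. Hence $JD^2\le16L^3$, which says that $J^3\le64L^5$.
\end{proof}

For $n=4$, a grid in $\RR^4$ has on the order of $L^{4/3}$ joints, and this is the most possible in $\RR^4$ by \cite{KSS} and \cite{Q}. We do not know where between $4/3$ and $5/3$ the correct exponent for matroids lies.

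\end{document}
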